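\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The tightness threshold of the semidefinite relaxation\\ for orthogonal trace-sum maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much Gaussian noise the semidefinite relaxation of orthogonal trace-sum maximization can tolerate. For $m$ unknown matrices of sizes $d_i\times r$, the relaxation is tight with high probability when $\sigma\le\sqrt m/(\sqrt{2\log m}+C\sqrt{\bar d})$, where $\bar d$ is the average of the $d_i$. The previous bounds were of order $m^{1/4}$ in general and lost a factor $\sqrt d$ for $O(d)$ synchronization. We also prove converses. For fixed or slowly growing dimensions, $\sqrt{m/(2\log m)}$ is a sharp threshold: at every noise level above it, the relaxation has no solution of rank $r$. For $O(d)$ synchronization with $d\ge\log m$, the threshold has order $\sqrt{m/d}$.
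\end{abstract}

\section{Problem Setup}
Let $d_1,\dots,d_m\ge r$ and $D=\sum_i d_i$. Let $\cM$ be the set of matrices $O\in\R^{D\times r}$ whose blocks $O_i\in\R^{d_i\times r}$ satisfy $O_i^TO_i=I$. Given a symmetric $S\in\R^{D\times D}$ with zero diagonal blocks, orthogonal trace-sum maximization \cite{WZL} is the problem
\begin{equation}\label{eq:otsm}
\max_{O\in\cM}\ \sum_{i\ne j}\tr(O_i^TS_{ij}O_j)=\max_{O\in\cM}\ \ip{S}{OO^T}.
\end{equation}
It arises in generalized canonical correlation analysis. For $d_i=r=d$ it is the least squares formulation of synchronization over $O(d)$. Its semidefinite relaxation is
\begin{equation}\label{eq:sdp}
\max_{U}\ \ip SU\quad\text{subject to}\quad U\succeq0,\quad U_{ii}\preceq I,\quad \tr U_{ii}=r\quad(1\le i\le m).
\end{equation}
The feasible points of rank $r$ are exactly the matrices $OO^T$ with $O\in\cM$. We call \eqref{eq:sdp} \emph{tight} if its solution is unique and has rank $r$. We say that it \emph{fails} if it has no solution of rank $r$, that is, if its value exceeds that of \eqref{eq:otsm}.

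We use the Gaussian model of \cite{Zhang}. For a fixed $V\in\cM$,
\begin{equation}\label{eq:model}
S_{ij}=V_iV_j^T+\sigma W_{ij}\qquad(i\ne j).
\end{equation}
The blocks $W_{ij}$, $i<j$, have independent $N(0,1)$ entries, $W_{ji}=W_{ij}^T$, and $W_{ii}=0$.

For fixed dimensions, Zhang \cite{Zhang} proved tightness up to $\sigma$ of order $m^{1/4}$ and conjectured that the exponent can be raised to $1/2$. Theorem~\ref{thm:main} proves this up to a logarithmic factor, for all dimensions. Theorem~\ref{thm:converse} shows that the logarithm is necessary and that our constant in front of it is exact. Theorem~\ref{thm:dim} shows that the dependence on the dimension has the right order.

\subsection{Related Works}
The relaxation \eqref{eq:sdp} and the optimality certificate used below come from Won, Zhou and Lange \cite{WZL}. Tightness at order $m^{1/4}$ is derived in \cite{Zhang,WZZ} from deterministic conditions on the noise. We know of no better order for general $r<d_i$.

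For $d_i=r=d$, Ling proved tightness first for $\sigma\lesssim m^{1/4}d^{-3/4}$ \cite{Ling1}, and then for
\[
\sigma\lesssim\frac{\sqrt m}{\sqrt d\,(\sqrt d+\sqrt{\log m})}
\]
in \cite{Ling2}. To our knowledge this is still the best bound; see \cite{PHCH} for a recent account. The paper \cite{Ling2} reports numerical evidence that the leading factor $\sqrt d$ is unnecessary and poses its removal as an open problem. Theorem~\ref{thm:main} settles that problem for the semidefinite relaxation.

For $d=1$, Bandeira \cite{Ban} showed that $\sqrt{m/(2\log m)}$ is the threshold for recovering $VV^T$ itself. This leaves open whether the relaxation has some other rank-one solution above the threshold. Theorem~\ref{thm:converse} rules that out.

For the analogous complex model of phase synchronization, tightness was proved at order $m^{1/4}$ in \cite{BBS} and at order $\sqrt{m/\log m}$ by Zhong and Boumal \cite{ZB}. A.~Y.~Zhang \cite{AYZ} obtained the explicit range $\sigma\le\sqrt{m/(9\log m)}$ and bounded the distance between the two solutions beyond it.

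Our proof of tightness borrows the leave-one-out principle of \cite{ZB,Ling2}, and the idea in \cite{AYZ} of replacing normalization by a Lipschitz map. What is new is a map that contracts globally in every dimension, and the removal of a single direction instead of a whole block. Theorem~\ref{thm:converse} combines the classical Kac--Rice formula \cite{AW} with a switching argument. Theorem~\ref{thm:dim} compares optimal values, as was done for $d=1$ in \cite{MS,BN}.

\subsection{Notation}
Put
\[
d=\max_i d_i,\qquad \bar d=D/m,\qquad \lambda=\sqrt m/\sigma,\qquad J=\diag(V_1V_1^T,\dots,V_mV_m^T),
\]
so that $S=VV^T-J+\sigma W$. The $i$th block of $X$ is $X_i$ or $[X]_i$, and $[X]_G$ collects the blocks indexed by $G$. We write $|\cdot|$, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the Euclidean, operator, Frobenius and nuclear norms. The letters $c,C$ denote positive absolute constants.

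We use three standard facts \cite{Ver,AT}.
\begin{itemize}
\item \emph{Concentration.} An $L$-Lipschitz function of independent standard Gaussians exceeds its mean by $t$ with probability at most $e^{-t^2/(2L^2)}$. The same holds for the supremum of a centered Gaussian process with variances at most $L^2$.
\item \emph{Sudakov--Fernique.} Of two centered Gaussian processes, the one whose increments have smaller variances has the smaller expected supremum.
\item \emph{Nets.} The unit sphere of $\R^k$ has an $\eta$-net of size at most $(1+2/\eta)^k$. Taking maxima over the net, $\|B\|\le(1-\eta)^{-1}\max|Bu|$, and $\|B\|\le(1-2\eta)^{-1}\max|u^TBu|$ for symmetric $B$.
\end{itemize}
Adding independent diagonal blocks turns $W$ into a GOE matrix, whose largest eigenvalue has mean at most $2\sqrt D$. Jensen's inequality and concentration therefore give
\begin{equation}\label{eq:norm}
\Pr(\|W\|>2\sqrt D+t)\le2e^{-t^2/4}.
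\end{equation}

\section{Main results}
\begin{thm}\label{thm:main}
There is an absolute constant $C_1$ such that, for all $m\ge2$, all dimensions and all $\sigma>0$,
\[
\Pr\bigl(\text{\eqref{eq:sdp} is not tight}\bigr)\le m\exp\Bigl\{-\tfrac12\bigl(\lambda-C_1\sqrt{\bar d}-C_1\lambda m^{-1/4}\bigr)_+^2\Bigr\}.
\]
\end{thm}

\begin{thm}\label{thm:converse}
There is an absolute constant $C_2$ such that, for all $m\ge3$, all dimensions and all $\sigma>0$,
\[
\Pr\bigl(\text{\eqref{eq:sdp} has a solution of rank }r\bigr)\le\frac{(\log m)^{C_2d^3}}{m}\exp\Bigl\{\tfrac12\bigl(\lambda+3\sqrt d\bigr)^2\Bigr\}.
\]
\end{thm}

For small $d$ the two bounds are essentially $me^{-\lambda^2/2}$ and its reciprocal. Our third result covers large $d$. From now on, ``with high probability'' refers to $m\to\infty$, and the dimensions and $\sigma$ may depend on $m$.

\begin{thm}\label{thm:dim}
For each $\kappa\in(0,1]$ there is $C_\kappa$ with the following property. If $d_1=\dots=d_m=d$, $r\ge\kappa d$ and $\sigma\ge C_\kappa\sqrt{m/d}$, then \eqref{eq:sdp} fails with high probability.
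\end{thm}

\begin{cor}
The following statements hold with high probability.
\begin{enumerate}
\item[(a)] In any dimensions, \eqref{eq:sdp} is tight if $\sigma\le\sqrt m/(\sqrt{2\log m}+C\sqrt{\bar d})$.
\item[(b)] If $d$ is bounded, \eqref{eq:sdp} fails if $\sigma\ge\sqrt m/(\sqrt{2\log m}-4\sqrt d)$.
\item[(c)] If $d^3\log\log m=o(\log m)$ and $\eta>0$ is fixed, \eqref{eq:sdp} is tight for $\sigma\le(1-\eta)\sqrt{m/(2\log m)}$ and fails for $\sigma\ge(1+\eta)\sqrt{m/(2\log m)}$.
\item[(d)] If $d_i=r=d\ge\log m$, \eqref{eq:sdp} is tight for $\sigma\le c\sqrt{m/d}$ and fails for $\sigma\ge C\sqrt{m/d}$.
\end{enumerate}
\end{cor}
\begin{proof}
With $C=2C_1+4$ and $m$ large, the hypothesis of (a) makes the bracket in Theorem~\ref{thm:main} at least $\sqrt{2\log m}+1$. Under (b), the bound of Theorem~\ref{thm:converse} is at most $(\log m)^{C_2d^3}e^{d/2-\sqrt{2d\log m}}\to0$. Part (c) follows from (a) and Theorem~\ref{thm:converse}, and part (d) from (a) and Theorem~\ref{thm:dim}.
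\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
Lemma~\ref{lem:cert} recalls the optimality certificate. Lemma~\ref{lem:fix} constructs a candidate solution that depends on the noise in a Lipschitz way. Lemma~\ref{lem:det} gives two conditions under which the candidate is certified, and Lemmas~\ref{lem:global} and~\ref{lem:local} verify them. The lemmas are proved in Section~\ref{sec:lem1}.

Let $A$ be symmetric with zero diagonal blocks, and put $f_A(O)=\ip A{OO^T}$. A point $O\in\cM$ is critical for $f_A$ exactly when $[AO]_i=O_iL_i$ with $L_i$ symmetric for all $i$. In that case define
\[
\Lambda_i=O_iL_iO_i^T+\lambda_{\min}(L_i)(I-O_iO_i^T),\qquad \Lambda=\diag(\Lambda_1,\dots,\Lambda_m),\qquad M=\Lambda-A.
\]
Then $MO=0$, and $M$ depends only on $A$ and $OO^T$.

\begin{lemma}[cf.\ \cite{WZL,WZZ}]\label{lem:cert}
Let $O$ be critical for $f_A$. Every feasible $U$ satisfies
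\begin{equation}\label{eq:cert}
f_A(O)-\ip AU\ge\ip MU.
\end{equation}
The matrix $OO^T$ solves \eqref{eq:sdp} with data $A$ if and only if $M\succeq0$. If moreover $M$ has rank $D-r$, the solution is unique.
\end{lemma}

Set
\[
\eps=8\sqrt{\bar d}/\lambda+m^{-1/4},\qquad\tau=64\eps.
\]
We take $C_1=8000$. The theorem is then trivial unless $\eps\le10^{-3}$, which we assume. Note that
\begin{equation}\label{eq:eps}
r\le\bar d\le\eps^2\lambda^2/64,\qquad\eps^4m\ge1.
\end{equation}
Let $\cP(H)$ be the Frobenius projection of $H/\tau$ onto the unit ball of the operator norm. It replaces each singular value $s$ of $H$ by $\min(s/\tau,1)$, and it is $(1/\tau)$-Lipschitz. For $X\in\R^{D\times r}$ define
\[
Q(X)=\psi(Y^TY/m),\qquad Y=(I-VV^T/m)X,\qquad\psi(s)=\sqrt{1-\min(s,64\eps^2)}.
\]
Thus $(1-\eps)I\preceq Q(X)\preceq I$.

\begin{lemma}\label{lem:fix}
Let $E$ be symmetric with $\|E\|\le\eps$, and let $F\in\R^{D\times r}$. The system
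\begin{equation}\label{eq:fix}
X_i=\cP\bigl([VQ(X)+EX+F]_i\bigr),\qquad1\le i\le m,
\end{equation}
has a unique solution $O(E,F)$. Its blocks have norm at most $1$, so $\|O(E,F)\|\le\sqrt m$. For any other such pair $(E',F')$,
\begin{equation}\label{eq:lip}
\|O(E,F)-O(E',F')\|_F\le\frac2\tau\,\|(E-E')O(E',F')+F-F'\|_F.
\end{equation}
Moreover $\|O(E,0)-V\|_F\le2\eps\sqrt{mr}$.
\end{lemma}

Let $\bar W$ be the projection of $W$ onto the symmetric matrices of norm at most $\eps m/(2\sigma)$, and put
\[
E=E(W)=(\sigma\bar W-J)/m,\qquad O=O(E,0),\qquad\Omega=\{\|W\|\le\eps m/(2\sigma)\}.
\]
We always have $\|E\|\le\eps$. On $\Omega$ we have $S/m=VV^T/m+E$.

\begin{lemma}\label{lem:det}
Suppose that $\Omega$ holds, that $\|O-V\|\le8\eps\sqrt m$, and that $|u^TV_i^T[EO]_iu|\le1-65\eps$ for all $i$ and all unit vectors $u$. Then $O\in\cM$, and $OO^T$ is the unique solution of \eqref{eq:sdp}.
\end{lemma}

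\begin{lemma}\label{lem:global}
$\Pr(\|O-V\|>8\eps\sqrt m)\le e^{-\lambda^2}$.
\end{lemma}

\begin{lemma}\label{lem:local}
For each fixed $i$ and each fixed unit vector $u\in\R^r$,
\[
\Pr\bigl(\Omega\text{ holds and }|u^TV_i^T[EO]_iu|>1-67\eps\bigr)\le2e^{-(1-70\eps)^2\lambda^2/2}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $2\sqrt D\le\eps m/(4\sigma)$, \eqref{eq:norm} gives $\Pr(\Omega^c)\le2e^{-\eps^2m\lambda^2/64}\le2e^{-\lambda^2}$. Apply Lemma~\ref{lem:local} to every $i$ and to every $u$ in an $\eps$-net of size at most $(3/\eps)^r$. As $(1-67\eps)/(1-2\eps)\le1-65\eps$, the hypotheses of Lemma~\ref{lem:det} hold outside an event of probability at most
\[
3e^{-\lambda^2}+2m(3/\eps)^re^{-(1-70\eps)^2\lambda^2/2}\le m(15/\eps)^re^{-(1-70\eps)^2\lambda^2/2}.
\]
By \eqref{eq:eps}, $r\log(15/\eps)\le\eps\lambda^2/4$. The probability is therefore at most $me^{-(1-71\eps)^2\lambda^2/2}$, which implies the theorem.
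\end{proof}

\subsection{Proofs of Lemmas}\label{sec:lem1}
\begin{proof}[Proof of Lemma~\ref{lem:cert}]
Put $\ell_i=\lambda_{\min}(L_i)$. Since $\Lambda_i-\ell_iI\succeq0$, a feasible $U$ satisfies
\[
\ip{\Lambda_i}{U_{ii}}\le r\ell_i+\tr(\Lambda_i-\ell_iI)=\tr L_i.
\]
Summing and using $\sum_i\tr L_i=f_A(O)$ gives \eqref{eq:cert}. Hence $M\succeq0$ implies optimality. If also $M$ has rank $D-r$, every solution has the form $OBO^T$. The constraints then give $B\preceq I$ and $\tr B=r$, so $B=I$.

Conversely, let $OO^T$ be optimal. The feasible point $\diag(\frac r{d_i}I)$ is positive definite, so Lagrange multipliers exist. That is, $A=\Lambda'-M'$, where $M'\succeq0$, $M'O=0$, $\Lambda'$ is block diagonal, and $O_iO_i^T$ maximizes $\ip{\Lambda_i'}B$ over $0\preceq B\preceq I$ with $\tr B=r$. Thus $\Lambda_i'O_i=O_iL_i$, and by Ky Fan's theorem the remaining eigenvalues of $\Lambda_i'$ are at most $\ell_i$. It follows that $\Lambda'\preceq\Lambda$ and $M\succeq M'\succeq0$.
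\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fix}]
The scalar function $s\mapsto\psi(s^2)$ is $8\sqrt2\eps$-Lipschitz. Applied to symmetric matrices, it has the same Lipschitz constant in the Frobenius norm. The matrix $Q(X)$ is the lower right block of its value at $m^{-1/2}\left(\begin{smallmatrix}0&Y\\Y^T&0\end{smallmatrix}\right)$. Hence
\[
\|VQ(X)-VQ(X')\|_F\le16\eps\|X-X'\|_F.
\]
The right side of \eqref{eq:fix} is therefore Lipschitz in $X$ with constant $17\eps/\tau\le1/2$. This gives existence and uniqueness. Subtracting the two fixed point equations gives \eqref{eq:lip}.

For the last claim, write $O=O(E,0)$, $Q=Q(O)$ and $\Delta_i=V_i-O_i$. The variational inequality for the projection, tested at $V_i$, reads
\[
\ip{V_i(Q-\tau I)+\tau\Delta_i+[EO]_i}{\Delta_i}\le0.
\]
From $O_i^TO_i\preceq I$ we get $V_i^T\Delta_i+\Delta_i^TV_i\succeq\Delta_i^T\Delta_i$. So the first term contributes at least $\frac12(1-\eps-\tau)\|\Delta_i\|_F^2$, and $\|\Delta_i\|_F\le2\|[EO]_i\|_F$. Summing squares gives $\|O-V\|_F\le2\|EO\|_F\le2\eps\sqrt{mr}$.
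\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:det}]
Put $Q=Q(O)$ and $H=VQ+EO$. For unit $u$ we have $u^TV_i^TH_iu\ge(1-\eps)-(1-65\eps)=\tau$. All singular values of $H_i$ are thus at least $\tau$, and $O_i=\cP(H_i)$ is the polar factor of $H_i$. Hence $O\in\cM$ and $H_i=O_iL_i$ with $L_i\succeq\tau I$.

Next we show that $B=V^TO/m$ equals $Q$. The matrix $Y=(I-VV^T/m)O$ satisfies $\|Y\|\le\|O-V\|\le8\eps\sqrt m$, so $Q^2=I-Y^TY/m=B^TB$. Thus $B=RQ$ with $R$ orthogonal. Computing $O^TH$ in two ways gives
\[
QR^TQ=B^TQ=\frac1m\Bigl(\sum_iL_i-O^TEO\Bigr).
\]
The right side is symmetric and at least $(\tau-\eps)I$. So $R$ is symmetric and positive definite, which forces $R=I$.

It follows that $H=SO/m$, so $O$ is critical for $A=S/m$. Its certificate is $M=\Lambda-E-VV^T/m$, with $\Lambda\succeq\tau I$. This matrix is positive definite on the orthogonal complement of the columns of $V$, so it has at least $D-r$ positive eigenvalues. Since $MO=0$, the other $r$ eigenvalues vanish, and Lemma~\ref{lem:cert} applies.
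\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:global}]
For an orthogonal $R\in\R^{r\times r}$, let $\Gamma$ be the block diagonal orthogonal matrix with blocks $V_iRV_i^T+I-V_iV_i^T$. Then $\Gamma V=VR$ and $\Gamma J\Gamma^T=J$, and $\Gamma W\Gamma^T$ has the law of $W$. By uniqueness in \eqref{eq:fix}, replacing $W$ by $\Gamma W\Gamma^T$ replaces $O-V$ by $\Gamma(O-V)R^T$. The law of $|(O-V)u|$ is therefore the same for all unit $u$, and
\[
\E|(O-V)u|^2=r^{-1}\,\E\|O-V\|_F^2\le4\eps^2m.
\]
By \eqref{eq:lip}, $|(O-V)u|$ is a $2\sqrt2/(\tau\lambda)$-Lipschitz function of the independent entries of $W$. It thus exceeds $4\eps\sqrt m$ with probability at most $e^{-\eps^2\tau^2m\lambda^2/4}\le e^{-2\lambda^2}$. A union bound over a $\frac12$-net of size at most $5^r\le e^{\lambda^2}$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $a\in\R^D$ have $i$th block $V_iu$ and all other blocks zero. Put
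\[
w=Wa,\qquad W'=W-wa^T-aw^T=(I-aa^T)W(I-aa^T).
\]
The vector $w$ is centered Gaussian with covariance at most $I$, and it is independent of $W'$. Put $E'=E(W')$ and $O_p=O(E',ap^T)$ for $p\in\R^r$. The whole family $(O_p)$ is independent of $w$.

Conditionally on $W'$, consider the centered Gaussian process
\[
g(p)=\frac\sigma m\,w^TO_pu,\qquad|p|\le\eps\sqrt m.
\]
Its variances are at most $\lambda^{-2}$. By \eqref{eq:lip}, $g(p)-g(p')$ has standard deviation at most $\frac{2\sigma}{\tau m}|p-p'|$. Sudakov--Fernique gives
\[
\E\sup g\le\frac{2\sigma}{\tau m}\,\eps\sqrt{mr}=\frac{\sqrt r}{32\lambda}\le\eps.
\]
Hence $\sup|g|\le1-69\eps$ outside an event of probability at most $2e^{-(1-70\eps)^2\lambda^2/2}$.

On $\Omega$ we have $\|W'\|\le\|W\|$, so neither matrix is changed by the projection. Also $\frac\sigma m|w|\le\eps/2$. Therefore
\[
EO=E'O+\frac\sigma m\,wa^TO+ap^T,\qquad p=\frac\sigma m\,O^Tw,\qquad|p|\le\eps\sqrt m.
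\]
By uniqueness, $O=O(E',\frac\sigma mwa^TO+ap^T)$. Since $|O^Ta|\le1$, \eqref{eq:lip} gives $\|O-O_p\|_F\le\eps/\tau\le1$. Consequently
\[
|u^TV_i^T[EO]_iu|=\Bigl|\frac\sigma m\,w^TOu-\frac1m\,a^TOu\Bigr|\le\sup|g|+\frac\eps2+\frac1m\le\sup|g|+2\eps.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:converse}}
Start from an instance with a solution $OO^T$ of rank $r$, and weaken one block until the certificate is slightly violated. Lemma~\ref{lem:rigid} implies that $O$ still solves the nonconvex problem. Lemma~\ref{lem:switch} shows that the change costs roughly a factor $e^{-\lambda^2/2}$ in density, and that the weakened block can nearly be identified afterwards. There are about $m$ blocks to choose from, so the original instances have probability at most about $e^{\lambda^2/2}/m$. Lemma~\ref{lem:kr} makes this count precise. The lemmas are proved in Section~\ref{sec:lem2}.

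Put $K=\log m$. The theorem is trivial unless
\[
\lambda\le\sqrt{2K}\qquad\text{and}\qquad C_2d^3\log K\le K,
\]
which we assume. We choose $C_2$ last. Taking it large makes $m$ and $K/d^3$ as large as we need, and no other constant depends on it. Normalize the data as
\[
A=\frac S{\sigma\sqrt m}=\bar A+Z,\qquad\bar A=\frac\lambda m(VV^T-J),\qquad Z=\frac W{\sqrt m}.
\]
On the space $\mathcal A$ of symmetric matrices with zero diagonal blocks, $A$ has density $\varphi(A)\propto\exp(-\frac m4\|A-\bar A\|_F^2)$.

Let $\mathcal N=\{OO^T:O\in\cM\}$, and fix a measurable choice of $O$ for each $U\in\mathcal N$. Write $\Pi=I-U/m$ for the projection onto the orthogonal complement of the columns of $O$. Let $\cC_U$ be the linear space of all $A\in\mathcal A$ for which $O$ is critical. The tangent space of $\mathcal N$ at $U$ is identified with
\[
\mathcal T_O=\{\dot O\in\R^{D\times r}:\ O_j^T\dot O_j\text{ is skew for all }j,\ O^T\dot O=0\}.
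\]
For $A\in\cC_U$ put $\cH_A(\Delta)=\sum_j\ip{\Delta_j}{\Delta_jL_j}-\ip\Delta{A\Delta}$. Expanding and using $O_j'^TO_j'=I$ gives
\begin{equation}\label{eq:hess}
f_A(O)-f_A(O')=\cH_A(O'-O)\qquad(O'\in\cM).
\end{equation}
So the Hessian of $f_A$ is $-2\cH_A$. Determinants of $\cH_A$ are taken on $\mathcal T_O$ with the Frobenius inner product. Define the weight $\rho(U,A)=|\det\cH_A|\,\varphi(A)$.

\begin{lemma}[Kac--Rice formula]\label{lem:kr}
There is a measure $\nu$ on $\mathcal N$ such that, for every measurable set $B$ of pairs $(U,A)$ with $A\in\cC_U$,
\[
\omega(B):=\E\,\#\{U:(U,A)\in B\}=\int_{\mathcal N}\int_{\cC_U}\mathbf 1_B(U,A)\,\rho(U,A)\,dA\,d\nu(U).
\]
\end{lemma}

Let $\gamma=K^{-C_3d^2}$, where $C_3$ is a large absolute constant, and let $\delta=\gamma^2/(36K)$. For $C_2$ large we have $\delta\ge m^{-1/10}$. Call $A$ \emph{regular} if $\|Z\|\le3\sqrt d$ and
\begin{equation}\label{eq:rigid}
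|[My]_G|\ge\gamma\,|\Pi y|
\end{equation}
holds for every critical point $O$, every $y\in\R^D$ with $|y_1|=\dots=|y_m|=1$, and every set $G$ of at least $m-m/(8d^2)$ indices with $\max_{j\in G}\|L_j\|\le K$.

If $\|Z\|\le3\sqrt d$, then $\|A\|\le2\sqrt K$, and so $\sum_j\|L_j\|_F^2=\|AO\|_F^2\le4Kmr$. Every critical point then satisfies
\begin{equation}\label{eq:few}
\#\{j:\|L_j\|>K\}\le4mr/K\le m/(16d^2).
\end{equation}

\begin{lemma}\label{lem:rigid}
The matrix $A$ is regular with probability at least $1-3e^{-m/4}$.
\end{lemma}

We use the following sets of pairs $(U,A)$ with $A\in\cC_U$.
\begin{itemize}
\item $T$: the matrix $A$ is regular and $M\succeq0$.
\item $T_i$: the pair lies in $T$ and $\|L_i\|\le K$.
\item $B_i$: $U$ is the unique maximizer of $\ip A\cdot$ on $\mathcal N$, and every unit eigenvector $\zeta$ of $M$ for $\lambda_{\min}(M)$ has $|\zeta_i|^2\ge\delta/(2K)$.
\end{itemize}

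\begin{lemma}\label{lem:switch}
For each $i$ there is a measurable choice of $N=N_i(U)\in\cC_U$ with the following property. If $(U,A)\in T_i$, then for all $\theta$ in a subset of $[0,K+1]$ of measure at least $\delta/2$,
\[
(U,A+\theta N)\in B_i\qquad\text{and}\qquad\rho(U,A)\le R\,\rho(U,A+\theta N),
\]
where $R=K^{Cd^3}e^{(\lambda+3\sqrt d)^2/2}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
By Lemmas~\ref{lem:cert} and~\ref{lem:rigid}, the probability of a solution of rank $r$ is at most $\omega(T)+3e^{-m/4}$. By \eqref{eq:few}, $\frac m2\omega(T)\le\sum_i\omega(T_i)$.

Integrate the conclusion of Lemma~\ref{lem:switch} over $\theta$ and over $T_i$, using Lemma~\ref{lem:kr}. Translation by $\theta N_i(U)$ preserves Lebesgue measure on $\cC_U$, so
\[
\tfrac\delta2\,\omega(T_i)\le(K+1)R\,\omega(B_i).
\]
A given $A$ has at most one unique maximizer $U$, and the pair $(U,A)$ lies in at most $2K/\delta$ of the sets $B_i$. Hence $\sum_i\omega(B_i)\le2K/\delta$, and
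\[
\omega(T)\le\frac{8K(K+1)R}{m\delta^2}.
\]
This proves the theorem once $C_2$ is large enough.
\end{proof}

\subsection{Proofs of Lemmas}\label{sec:lem2}
\begin{proof}[Proof of Lemma~\ref{lem:kr}]
Deleting the diagonal blocks defines an immersion of the compact manifold $\mathcal N$ in $\mathcal A$. Indeed, suppose that $\dot O\in\mathcal T_O$ and $\dot O_iO_j^T+O_i\dot O_j^T=0$ for all $i\ne j$. Then $\dot O_i=O_i(O_j^T\dot O_j)$, so all the matrices $O_j^T\dot O_j$ coincide. Their sum is zero, so $\dot O=0$.

The normal space of this immersion at $U$ is $\cC_U$. In a local orthonormal frame of the normal bundle, the map $(U,A)\mapsto A$ has a block triangular differential. Up to sign, its diagonal blocks are the identity and the shape operator in the direction $A$, whose quadratic form is the Hessian of $f_A$. The Jacobian is thus $|\det\cH_A|$ times a positive factor depending only on $U$. Absorb this factor into $\nu$ and apply the area formula. When $d=1$, $\nu$ is counting measure and the determinant is $1$.
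\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
By \eqref{eq:norm}, $\|Z\|\le3\sqrt d$ with probability at least $1-2e^{-m/4}$. Suppose this holds and \eqref{eq:rigid} is violated. Then $\Pi y\ne0$, and we can write $y=Oq+tz$ with
\begin{equation}\label{eq:adm}
t>0,\quad|q|^2+t^2=1,\quad O^Tz=0,\quad|z|^2=m,\quad|O_jq+tz_j|=1\ \text{ for all }j.
\end{equation}
The matrix $X=[O,z]$ satisfies $X^TX=mI$. Since $MO=0$ and $|[Mz]_G|<\gamma\sqrt m$,
\begin{equation}\label{eq:res}
\|[\Lambda X-AX]_G\|_F\le\gamma\sqrt m.
\end{equation}
Fix $G$. Call a tuple $(O,(L_j)_{j\in G},q,t,z)$ \emph{admissible} if $O\in\cM$, each $L_j$ is symmetric with $\|L_j\|\le K$, and \eqref{eq:adm} holds. The set of admissible tuples is deterministic. We show that \eqref{eq:res} imposes more equations than a tuple has parameters.

\emph{Covering the admissible tuples.} Put $Y_j=O_j(L_j+2KI)$, with $L_j=0$ for $j\notin G$. Divide the tuples into at most $(K^C/\gamma)^{Dr+r+1}$ cells, within each of which every $Y_j$ and $(q,t)$ vary by at most $\gamma$ in the Frobenius norm. The singular values of $Y_j$ lie in $[K,3K]$, so $O_j$ is the projection of $Y_j/K$ onto the unit ball of the operator norm. Also $L_j+2KI=O_j^TY_j$. Within a cell, therefore, $O_j$ varies by at most $\gamma/K$, and $L_j$ and $\Lambda_j$ vary by at most $C\gamma$.

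Fix a member $(O^0,q^0,t_0)$ of a cell and put $b_j=O_j^0q^0$. By \eqref{eq:adm}, every member satisfies $t|z_j|^2+2\ip{z_j}{O_jq}-t=0$. So whenever $|z_j|\le2$,
\[
C\gamma\ge\bigl|t_0|z_j|^2+2\ip{z_j}{b_j}-t_0\bigr|=\bigl(|b_j+t_0z_j|+1\bigr)\,\frac{\bigl||b_j+t_0z_j|-1\bigr|}{t_0}.
\]
The last fraction is the distance from $z_j$ to the sphere with center $-b_j/t_0$ and radius $1/t_0$. The part of any sphere inside a ball has area at most that of the boundary of the ball. By comparing volumes, these $z_j$ are covered by $C^{d_j}\gamma^{1-d_j}$ balls of radius $\gamma$.

At least $3m/4$ indices have $|z_j|\le2$, and there are at most $2^m$ choices for this set of indices. The other blocks form a vector of norm at most $\sqrt m$, which we cover at radius $\gamma\sqrt m$ at a cost of $3/\gamma$ per coordinate. So each cell splits into at most $C^D\gamma^{-(D-3m/4)}$ parts, within each of which $z$ varies by at most $C\gamma\sqrt m$. The total number of parts is at most
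\[
K^{Cmd^2}\gamma^{-((r+1)D-2m/3)}.
\]
Choose an admissible representative from each nonempty part. If a tuple satisfies \eqref{eq:res} and $\|A\|\le2\sqrt K$, then its representative satisfies \eqref{eq:res} with right side $CK\gamma\sqrt m$.

\emph{The probability for one representative.} Consider the space of matrices $B\in\R^{D\times(r+1)}$ such that $X^TB=0$, and $B_j=0$ unless $j\in G$ and $|z_j|^2\le m/8$. Its dimension $n$ satisfies
\[
2md^2\ge n\ge(r+1)D-m/4-20d^2\ge(r+1)D-m/3\ge m.
\]
For $B$ in this space, $\|BX^T+XB^T\|_F^2=2m\|B\|_F^2$, and the diagonal blocks contribute at most $4(1+m/8)\|B\|_F^2$ to this. The variance of $\ip B{AX}$ is $1/(2m)$ times the off-diagonal contribution, so it is at least $\frac12\|B\|_F^2$.

The projection of $AX$ on this space is thus Gaussian with covariance at least $I/2$. It lies in a prescribed ball of radius $CK\gamma\sqrt m$ with probability at most $(CK\gamma)^n$. A union bound over $G$ and over the representatives gives a total probability of at most $K^{Cmd^2}\gamma^{m/3}$. This is at most $e^{-m}$ when $C_3$ is large.
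\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:switch}]
Let $u$ be the first coordinate vector of $\R^r$, and put $x=Ou$. Define $a\in\R^D$ by
\[
a_j=\alpha_jx_j,\qquad\alpha_i=1-1/m,\qquad\alpha_j=-1/m\quad(j\ne i).
\]
Let $N$ be $aa^T$ with its diagonal blocks deleted. Since $a^TO=0$, we have $[NO]_j=-\alpha_j^2O_juu^T$. Hence $N\in\cC_U$, and the multipliers of $A_\theta=A+\theta N$ are $L_j-\theta\alpha_j^2uu^T$. For $\theta\ge0$, the certificate of $A_\theta$ is
\begin{equation}\label{eq:Mtheta}
M_\theta=M-\theta aa^T-\diag\bigl(\beta_j(I-O_jO_j^T)\bigr),\qquad0\le\beta_j\le\theta\alpha_j^2,
\end{equation}
where $\beta_j$ is the decrease in the smallest eigenvalue of the $j$th multiplier. In particular $M_\theta\preceq M$, and $\mu(\theta)=\lambda_{\min}(M_\theta)$ is $2$-Lipschitz with $\mu(0)=0$.

Let $h=u^TL_iu=x_i^TM_{ii}x_i\in[0,K]$. Testing the $i$th diagonal block with $x_i$ gives $\mu(h+1)\le h-(h+1)\alpha_i^2\le-1/2$. The set of $\theta\in[0,h+1]$ with $-2\delta\le\mu(\theta)\le-\delta$ therefore has measure at least $\delta/2$. Fix such a $\theta$.

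\emph{Step 1: $U$ is still the unique maximizer on $\mathcal N$.} Let $G=\{j\ne i:\|L_j\|\le K\}$. By \eqref{eq:few}, this set is large enough for \eqref{eq:rigid}. Put $P=M_\theta+2\delta I\succeq0$. Its principal submatrix on $G$ has norm at most $3K$.

Let $y$ have unit blocks, and put $\xi=\Pi y$. By \eqref{eq:rigid}, \eqref{eq:Mtheta} and $|a_G|\le m^{-1/2}$,
\[
|[P\xi]_G|\ge(\gamma-2\theta m^{-1/2}-2\delta)|\xi|\ge\gamma|\xi|/2.
\]
Cauchy--Schwarz for the form $P$ gives $|[P\xi]_G|^2\le3K\,\xi^TP\xi$. Hence $\xi^TP\xi\ge3\delta|\xi|^2$, and $y^TM_\theta y=\xi^TM_\theta\xi\ge\delta|\Pi y|^2$. Apply this to the columns of any $O'\in\cM$ and use \eqref{eq:cert}:
\[
f_{A_\theta}(O)-f_{A_\theta}(O')\ge\delta\|\Pi O'\|_F^2.
\]
So $U$ is the unique maximizer. Letting $O'\to O$ in \eqref{eq:hess} also gives $\cH_{A_\theta}\succeq\delta I$ on $\mathcal T_O$.

\emph{Step 2: the lowest eigenvectors mark block $i$.} Let $\zeta$ be a unit eigenvector of $M_\theta$ for $\mu(\theta)<0$. Then $O^T\zeta=0$, so $a^T\zeta=x_i^T\zeta_i$. From \eqref{eq:Mtheta} and $M\succeq0$,
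\[
\delta\le-\zeta^TM_\theta\zeta\le\theta(x_i^T\zeta_i)^2+\theta|(I-O_iO_i^T)\zeta_i|^2+\theta/m^2\le\theta|\zeta_i|^2+\theta/m^2.
\]
As $\theta\le K+1$, this gives $|\zeta_i|^2\ge\delta/(2K)$. Together with Step 1, $(U,A_\theta)\in B_i$.

\emph{Step 3: the determinants.} Since $N\preceq aa^T$,
\[
0\le\cH_A(\dot O)\le\cH_{A_\theta}(\dot O)+\theta\bigl(|\dot O_iu|^2+|\dot O^Ta|^2\bigr)+\theta m^{-2}\|\dot O\|_F^2\qquad(\dot O\in\mathcal T_O).
\]
The form in parentheses has rank at most $2d$ and norm at most $2$. Using $\cH_{A_\theta}\succeq\delta I$, we obtain
\[
\frac{\det\cH_A}{\det\cH_{A_\theta}}\le\Bigl(1+\frac{3\theta}\delta\Bigr)^{2d}\Bigl(1+\frac\theta{\delta m^2}\Bigr)^{Dr}\le K^{Cd^3}.
\]

\emph{Step 4: the Gaussian densities.} Direct computation gives $\|N\|_F^2=(m-1)(2m-3)/m^3\le2/m$. Because $Z$ has zero diagonal blocks,
\[
\ip ZN=a^TZa=-\frac2m\,x_i^T[Zx]_i+\frac{x^TZx}{m^2}.
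\]
Here $x_i^T[Zx]_i=h-x_i^T[\bar Ax]_i\ge h-\lambda$ and $x^TZx\le3m\sqrt d$. Since $h\ge\theta-1$,
\[
\log\frac{\varphi(A)}{\varphi(A_\theta)}=\frac{m\theta}2\ip ZN+\frac{m\theta^2}4\|N\|_F^2\le\theta\Bigl(\lambda+1+\frac32\sqrt d\Bigr)-\frac{\theta^2}2\le\frac12(\lambda+3\sqrt d)^2.
\]
Steps 3 and 4 give the bound on $\rho$.
\end{proof}

\section{Proof of Theorem~\ref{thm:dim}}
Complete $W$ to a GOE matrix $\tilde W$ by adding independent diagonal blocks. With high probability these blocks have norm $O(\sqrt d+\sqrt{\log m})=o(\sqrt D)$. Since $\|VV^T-J\|\le m$, every $U\succeq0$ with $\tr U\le mr$ then satisfies
\begin{equation}\label{eq:red}
|\ip{S-\sigma\tilde W}U|\le\bigl(C_\kappa^{-1}+o(1)\bigr)\,\sigma mr\sqrt D.
\end{equation}

\emph{The nonconvex value.} Let $G\in\R^{D\times r}$ have independent standard Gaussian entries. For $O,O'\in\cM$,
\[
4m\|O-O'\|_F^2-2\|OO^T-O'O'^T\|_F^2=4\|mI-O^TO'\|_F^2\ge0.
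\]
Sudakov--Fernique therefore gives
\[
\E\max_{O\in\cM}\ip{\tilde W}{OO^T}\le2\sqrt m\,\E\max_{O\in\cM}\ip GO=2m^{3/2}\,\E\|G_1\|_*=2mr\sqrt D\;\E s,
\]
where $s$ is a uniformly chosen singular value of $G_1/\sqrt d$. We have $\E s^2=1$, $\E(s^2-1)^2=(r+1)/d\ge\kappa$ and $\E s^6\le C$. By Cauchy--Schwarz,
\[
\kappa^2\le\E(1-s)^2\cdot\E\bigl[(1-s)^2(1+s)^4\bigr]\le C(1-\E s).
\]
Each $\ip{\tilde W}{OO^T}$ has variance $2m^2r$. By concentration, the maximum is at most $(2-c\kappa^2)mr\sqrt D$ with high probability.

\emph{The relaxed value.} Fix a small $\eta>0$. By the semicircle law there is $\alpha>0$ such that, with high probability, the top $k=\lceil\alpha D\rceil$ eigenvalues of $\tilde W$ exceed $(2-\eta)\sqrt D$. The projection $P$ onto their eigenvectors is uniformly distributed. For a fixed unit $v$ we thus have $|v^TPv-k/D|\le\eta k/D$ with probability at least $1-2e^{-c\eta^2k}$.

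Take a $\frac14$-net in each block. Since $m9^de^{-c\eta^2\alpha md}\to0$, with high probability $P_{ii}\preceq(1+2\eta)\frac kDI$ for all $i$. The matrix $U=\frac{mr}{(1+2\eta)k}P$ then satisfies
\[
U_{ii}\preceq\frac rdI,\qquad\tr U\le mr,\qquad\ip{\tilde W}U\ge\frac{2-\eta}{1+2\eta}\,mr\sqrt D.
\]
Raising each diagonal block to $\frac rdI$ makes $U$ feasible and does not change $\ip SU$.

Choose $\eta$ and $C_\kappa^{-1}$ to be small multiples of $\kappa^2$. By \eqref{eq:red}, the value of \eqref{eq:sdp} then exceeds that of \eqref{eq:otsm} with high probability.\qed

\section{Conclusion}
Under the Gaussian model, the relaxation is tight once $\sqrt m/\sigma$ exceeds $\sqrt{2\log m}+C\sqrt{\bar d}$. The first term is exact for fixed or slowly growing dimensions. The second has the right order when the blocks have equal size and $r$ is proportional to $d$.

Some cases remain open. We have not found the exact threshold when $d^3\log\log m$ is of order $\log m$ or larger. For $r=d\le\log m$ in that range, Theorems~\ref{thm:main} and~\ref{thm:dim} differ by a factor of order $\sqrt{(\log m)/d}$, and for $r=o(d)$ in that range we prove no converse. Our arguments also rely on Gaussian noise, so they do not replace the deterministic conditions of \cite{Zhang,WZZ} for other noise models.

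\end{document}
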